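\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\Nb}{\bar N}
\newcommand{\MSbar}{\ensuremath{\overline{\mathrm{MS}}}}

\begin{document}

\begin{center}{\Large Dijet photoproduction at NLO+NNLL QCD: the $x_\gamma$ distribution}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\noindent
The momentum fraction $x_\gamma$ separates direct from resolved photoproduction of jets. Its most accurate predictions combine NLO QCD with a parton shower. We show that, with the $E_T$-weighted jet recombination used at HERA, $1-x_\gamma$ is a global event shape, and we resum its logarithms to next-to-next-to-leading (NNLL) accuracy, in full colour and with the full dependence on the jet radius. At leading power the peak at $x_\gamma\to1$ is independent of the parton distributions in the photon. We derive the required two-loop anomalous dimension in closed form and find agreement with its numerical determination for transverse thrust. We also give the matching to NLO and the extension to photon--photon collisions.
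\end{quotation}

\section{Introduction}

Jet photoproduction has long been known at next-to-leading order (NLO)~\cite{FR}. Its matching to a parton shower was reported in~\cite{M} and completed in~\cite{HKM}. The same accuracy has since been reached in POWHEG~\cite{FJK}, used to fit parton distribution functions (PDFs) of the photon~\cite{BKMN}, and extended to photonuclear collisions~\cite{BM}. A central observable in this field is $x_\gamma$. Near $x_\gamma=1$ it receives large logarithmic corrections, and there the generators differ from each other and from the LEP data~\cite{HMPR}. To our knowledge these logarithms have only been treated with showers, whose accuracy for $x_\gamma$ has not been established beyond the leading logarithms.

Here we resum them to NNLL and match the result to NLO, see Eqs.~(\ref{result}) and~(\ref{match}). That $E_T$-weighted recombination can make a jet observable global was noticed in~\cite{BDD} for the azimuthal decorrelation. Our jet functions turn out to be those of transverse thrust~\cite{BG}, whose two-loop anomalous dimension was, as far as we know, available only numerically~\cite{BG,BRT}. The work is analytic and at parton level. It takes the standard decoupling of soft and collinear radiation~\cite{SCET} as given, and it contains no simulation or comparison with data.

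\section{Resummation of $x_\gamma$}

We use $a=\alpha_S/4\pi$, $\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f$, $d=4-2\eps$ and the \MSbar\ scheme. All partons are massless.

\subsection{Photon flux and observable}

The lepton enters through the equivalent photon flux~\cite{FMNR}, $\dd\sigma_{ep}=\dd n\,\dd\sigma_{\gamma p}$, so we can work at fixed photon energy $E_\gamma$. The proton moves towards $\eta=+\infty$. Jets are found with the inclusive $k_T$, Cambridge/Aachen or anti-$k_T$ algorithm, with a radius $R<\pi/2$ counted as of order one. They are recombined as in~\cite{ES}, which is the convention of HERA measurements such as~\cite{ZEUS}. For the two leading jets,
\begin{equation}
E_{Tj}=\sum_{i\in j}k_{Ti}\,,\qquad
\eta_j=\sum_{i\in j}\frac{k_{Ti}\,\eta_i}{E_{Tj}}\,,\qquad
x_\gamma=\sum_{j=1,2}\frac{E_{Tj}\,e^{-\eta_j}}{2E_\gamma}\,.
\end{equation}
Conservation of $E-p_z$ gives $\sum_ik_{Ti}e^{-\eta_i}=2E_\gamma$, and by construction $\sum_{i\in j}k_{Ti}(\eta_i-\eta_j)=0$. With $h(x)=e^{-x}-1+x$ we therefore have the exact identity
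\begin{equation}\label{tau}
\tau\equiv1-x_\gamma=\frac{1}{2E_\gamma}\Big[\sum_{i\notin1,2}k_{Ti}\,e^{-\eta_i}
+\sum_{j=1,2}e^{-\eta_j}\sum_{i\in j}k_{Ti}\,h(\eta_i-\eta_j)\Big].
\end{equation}
Since $h(x)>0$ for $x\neq0$, no term is negative, and a small $\tau$ restricts the radiation inside the jets as well as outside. If jet four-momenta were used instead, the second sum would be absent and $\tau$ would be non-global.

The direct Born processes are $\gamma g\to q\bar q$ and $\gamma q\to gq$, with $q$ a quark or antiquark. We label the incoming parton by $0$ and the outgoing ones by $1,2$, and set $s_{ij}=2p_i\cdot p_j$ and $y_j=p_Te^{-\eta_j}/2E_\gamma$. Then
\begin{equation}
y_1+y_2=1\,,\qquad s_{12}=s\,,\qquad s_{0j}=y_js\,,\qquad p_T^2=y_1y_2s\,.
\end{equation}
With three coloured legs the colour correlations are numbers. In terms of the Casimirs $C_i$ they are $C_{ij}=-\mathbf T_i\cdot\mathbf T_j=\frac12(C_i+C_j-C_k)$. We write $C=C_0+C_1+C_2$.

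Let $V(k)$ be the contribution of one soft particle to Eq.~(\ref{tau}). Around jet $j$ we use polar coordinates, $\eta-\eta_j=r\sin\psi$ and $\phi-\phi_j=r\cos\psi$. Define
\begin{equation}
V_i=\frac{2p_i\cdot k}{Q_i^2}\,,\qquad Q_0^2=s\,,\qquad Q_{j}^2=\frac{8p_T^2}{y_j}\,,\qquad c=4\sin^2\psi\,.
\end{equation}
Outside the jets $V=V_0$. Inside jet $j$, $V=V_0\,g(\eta-\eta_j)$ with $g(x)=e^xh(x)$. For $r\to0$ one has $V_j\to V_0r^2/8$ and $V\to cV_j$.

\subsection{Parton distributions in the photon}

If a parton takes a fraction $x$ of the photon momentum, the photon remnant enters the first sum in Eq.~(\ref{tau}) and contributes $1-x$. The cross section $\Sigma(\tau)$ for $1-x_\gamma<\tau$ thus involves $f_{i/\gamma}(x)$, and the collinear splittings of the photon, only for $1-x<\tau$.

The perturbative $\gamma\to i$ kernels grow at most like a power of $\ln(1-x)$, because the remnant contains a soft quark, which has no eikonal singularity. We make the usual assumption that the non-perturbative input is no more singular. These contributions to $\Sigma$ are then $\mathcal O(\tau\ln^k\tau)$ at each order. Direct and resolved processes mix beyond leading order, but at leading power in $\tau$ only the direct one survives. It depends neither on the photon PDF nor on its factorisation scheme.

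\subsection{Factorisation}

Equation~(\ref{tau}) allows soft radiation with $k\sim\tau p_T$, and energetic radiation within angles of order $\sqrt\tau$ of the three coloured legs. It also allows a parton with momentum fraction $z$ and $zr^2\gg\tau$ inside a jet, provided that $|\sin\psi|\lesssim\sqrt{\tau/zr^2}$. The matrix element is not enhanced at $\sin\psi=0$, so such configurations are suppressed by this fraction of the azimuth. For hard wide-angle partons they give corrections of $\mathcal O(\sqrt\tau)$, like the planar events in transverse thrust~\cite{BG}.

Up to corrections of this relative size, $\tau$ is a sum of separate measurements on the four sectors:
\begin{itemize}
\item Particles collinear to the proton are outside the leading jets and contribute $\sum_i2p_0\cdot k_i/Q_0^2$. This is the measurement of the virtuality-dependent beam function~\cite{beam}.
\item Particles collinear to jet $j$ are all clustered into it and contribute $4p_T^2\sum_iz_i(\eta_i-\bar\eta)^2/Q_j^2$, where $z_i=k_{Ti}/p_T$ and $\bar\eta$ is their own weighted mean. Soft particles shift $\eta_j$ from $\bar\eta$ by $\mathcal O(\tau)$. This changes the sum only by $\mathcal O(\tau^2)$, because $\sum_iz_i(\eta_i-\bar\eta)=0$.
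\item Soft particles do not resolve the collinear ones. They contribute Eq.~(\ref{tau}), evaluated after clustering them with two hard particles of fixed direction.
\end{itemize}
We assume that the cuts do not resolve the transverse imbalance of the jets, which is $\mathcal O(\sqrt\tau\,p_T)$. As in deep-inelastic scattering there is only one incoming hadron, and hence no spectator--spectator scattering. The decoupling of the sectors~\cite{SCET} then gives a convolution in $\tau$, or a product for the Laplace transform:
\begin{equation}\label{fact}
\int\dd\tau\,e^{-N\tau}\frac{\dd\sigma_{\gamma p}}{\dd\Phi\,\dd\tau}
=\sum_{\rm channels}\frac{\dd\hat\sigma}{\dd\Phi}\;H\,B_0\,J_1\,J_2\,S\,.
\end{equation}
Here $\dd\hat\sigma$ is the partonic Born cross section, and its phase space $\Phi$ includes the proton momentum fraction $\xi$.

The soft measurement is homogeneous of degree one in the soft momenta, so $S$ depends on $N$ only through $N\mu/p_T$. All its logarithms of $N$ therefore follow from its $\mu$ dependence, which must cancel that of the other factors. Those do not depend on the jet algorithm. Consequently there are no non-global or clustering logarithms of $\tau$.

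\subsection{Hard, beam and jet functions}

$H$ is the \MSbar-subtracted squared amplitude divided by the Born term. It follows from the virtual correction of the NLO calculation. If that correction, renormalised and divided by the Born term, is $2a\frac{(4\pi)^\eps}{\Gamma(1-\eps)}(-C/\eps^2+v_1/\eps+v_0)$ in conventional dimensional regularisation, then
\begin{equation}
H=1+2a\left(v_0+\pi^2C/12\right).
\end{equation}
Explicit expressions for the time-reversed reactions, which have the same $H$, are given in~\cite{BS}.

Let $\Nb=Ne^{\gamma_E}$ and $L_i=\ln(Q_i^2/\Nb\mu^2)$. The beam function is~\cite{beam}
\begin{align}
B_0={}&(1+2aC_0L_0^2)\,f_{0/p}(\xi,\mu)\nonumber\\
&+2a\sum_b\int_\xi^1\frac{\dd z}{z}\Big[p_{0b}(z)\Big(L_0+\ln\frac{1-z}{z}\Big)+\bar p_{0b}(z)\Big]f_{b/p}(\xi/z,\mu)\,.
\end{align}
The $p_{0b}$ are the splitting kernels without their $\delta(1-z)$ terms, e.g.\ $p_{qq}=C_F(1+z^2)/(1-z)$, and both $1/(1-z)$ and $\ln(1-z)/(1-z)$ are read as plus distributions. The remaining terms are $\bar p_{qq}=C_F(1-z)$, $\bar p_{qg}=2T_Fz(1-z)$, $\bar p_{gq}=C_Fz$ and $\bar p_{gg}=0$.

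For two collinear partons of invariant mass $m$ the jet measurement is $c\,m^2/Q_j^2$. In all sectors we continue $c=4\sin^2\psi$ to $d$ dimensions with the measure $\sin^{-2\eps}\!\psi\,\dd\psi$. With $G(u)=\Gamma(1+2u)/\Gamma^2(1+u)$, its moments are
\begin{equation}\label{mom}
\langle c^x\rangle=\frac{G(x-\eps)}{G(-\eps)}=1+\frac{\pi^2}{6}x(x-2\eps)+\mathcal O(\eps^3)\qquad\text{for }x\sim\eps\,.
\end{equation}
The bare one-loop spectrum is proportional to $(m^2)^{-1-\eps}$. The one-loop term of $J_j$ is therefore that of the inclusive jet function~\cite{BS} multiplied by $\langle c^\eps\rangle=1-\pi^2\eps^2/6$. Its leading pole is $4aC_j/\eps^2$, so the constant shifts by $-2\pi^2C_j/3$:
\begin{gather}
J_j=1+a\big(2C_jL_j^2+\gamma_j^{(0)}L_j+c_j\big)\,,\qquad\gamma_q^{(0)}=-3C_F\,,\qquad\gamma_g^{(0)}=-\beta_0\,,\nonumber\\
c_q=C_F\Big(7-\frac{4\pi^2}{3}\Big)\,,\qquad
c_g=C_A\Big(\frac{67}{9}-\frac{4\pi^2}{3}\Big)-\frac{20}{9}T_Fn_f\,.
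\end{gather}
The gluon jet function also has a helicity-flip part. It starts with a constant of order $a$, since its single pole multiplies $\langle c^\eps\cos2\psi\rangle=\mathcal O(\eps)$. In the tree amplitude for $\gamma q\to gq$ the other helicities fix that of the gluon. This part thus first enters as a constant of order $a^2$, which is beyond NNLL.

\subsection{Soft function}

For the dipole $(i,j)$ let $\kappa$, $Y$ and $\psi'$ be the transverse momentum, rapidity and azimuth of the gluon in the dipole frame. Then $\kappa^2=4(p_i\cdot k)(p_j\cdot k)/s_{ij}$, and $\dd Y\dd\psi'=W_{ij}\,\dd\eta\,\dd\phi$ with $W_{ij}=k_T^2/\kappa^2$. The emission probability, uniform in azimuth, is
\begin{equation}\label{eik}
8aC_{ij}\,\frac{e^{\gamma_E\eps}}{\Gamma(1-\eps)}\Big(\frac\mu\kappa\Big)^{2\eps}\frac{\dd\kappa}{\kappa}\,\dd Y\,.
\end{equation}
In the spirit of~\cite{JSTW} we compare $V$ with a thrust-like observable,
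\[
V_{ij}=\min(V_i,V_j)=\kappa\,e^{-|Y|}\sqrt{s_{ij}}/(Q_iQ_j)\,,
\]
which also fixes the origin of $Y$. Integrating Eq.~(\ref{eik}) over $\kappa$ with the weight $e^{-NV}$ gives
\[
-\frac{4aC_{ij}}{\eps}\Big(1+\frac{\pi^2\eps^2}{4}+\dots\Big)e^{2\eps\ell_{ij}}
\int\dd Y\,e^{-2\eps|Y|}\Big\langle\Big(\frac{V}{V_{ij}}\Big)^{2\eps}\Big\rangle\,,\qquad
\ell_{ij}=\ln\frac{\Nb\mu\sqrt{s_{ij}}}{Q_iQ_j}\,.
\]
The azimuthal average tends exponentially in $|Y|$ to $1$ along the beam, and to $\langle c^{2\eps}\rangle=1+\mathcal O(\eps^3)$ along a jet. The integral is therefore $1/\eps+2\eps I_{ij}+\mathcal O(\eps^2)$, and
\begin{equation}\label{soft}
S=1-a\sum_{i<j}C_{ij}\big(8\ell_{ij}^2+\pi^2+8I_{ij}\big)\,,\qquad
I_{ij}=\int\dd Y\int\frac{\dd\psi'}{2\pi}\ln\frac{V}{V_{ij}}\,.
\end{equation}

To evaluate $I_{ij}$, split the logarithm into $\ln(V_0/V_{ij})$ and the term $\ln g$ inside the jets. Cut out discs $r<\delta$ around the jet legs of the dipole, and set $\lambda_r=\frac12\ln(8/r^2)$. The term $\ln g$ gives the convergent integral
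\begin{equation}
D_{ij}=\sum_{l=1,2}\int_{r_l<R}\frac{\dd\eta\,\dd\phi}{2\pi}
\Big[W_{ij}\ln g(\eta-\eta_l)-\frac{\delta_{li}+\delta_{lj}}{r_l^2}\ln\frac{(\eta-\eta_l)^2}{2}\Big],
\end{equation}
plus $\int_\delta^R\frac{\dd r}{r}\ln\frac{r^2}{8}=\lambda_R^2-\lambda_\delta^2$ for each jet leg.

For the dipole $(0,j)$, $\ln(V_0/V_{0j})=\max(0,2Y)$ with $Y<\lambda_\delta$, which integrates to $\lambda_\delta^2$. For the dipole $(1,2)$, $p_0\cdot k=\kappa p_T[\cosh(Y-Y_0)-\cos\psi']$ with $|Y_0|=|\ln(y_1/y_2)|$. The azimuthal average of $\ln(V_0/V_{12})$ is then $\ln(8y_1y_2)+|Y|+|Y-Y_0|$, to be integrated between the two points where it equals $2\lambda_\delta$. In both cases $\delta$ cancels, leaving
\begin{equation}\label{Iij}
I_{0j}=\lambda_R^2+D_{0j}\,,\qquad
I_{12}=2\lambda_R^2+\frac12\ln^2\frac{y_1}{y_2}-\frac12\ln^2(8y_1y_2)+D_{12}\,.
\end{equation}

\subsection{Two-loop anomalous dimension}

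The last ingredient is the two-loop anomalous dimension of $J_j$. It is process independent, so we compute it for two back-to-back partons of Casimir $C_j$. In one hemisphere we compare the thrust measurement $K^+=\sum_ik_i^+$, where $k^+\propto p_j\cdot k$, with our measurement $\sum_ic(\psi_i)k_i^+\equiv\rho K^+$. The hard function is the same in both cases, so the jet and soft anomalous dimensions change by opposite amounts. Reducing such a difference to a finite integral over correlated emissions follows~\cite{BMMZ,BRT}. The new step is its analytic evaluation.

Both measurements are additive, so $\ln S$ is a sum of webs~\cite{webs}. Let $K^\pm=Me^{\mp Y}$ be the total light-cone momenta of a web. Boost invariance and dimensional analysis fix its weight at order $a^n$ to be
\[
8C_ja^n\,(\mu/M)^{2n\eps}\,\frac{\dd M}{M}\,\dd Y\,\dd\Omega_n\,,
\]
where $\dd\Omega_n$ contains the dimensionless variables. Equation~(\ref{eik}) gives $\int\dd\Omega_1=1+\mathcal O(\eps^2)$. In the sum of real and virtual terms only the pole removed by coupling renormalisation remains, so $\int\dd\Omega_2=\beta_0/\eps+\mathcal O(1)$. Integration over $M$ and $Y>0$ changes the bare $\ln S$ by
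\begin{equation}
-\frac{2C_ja^n}{n^2\eps^2}\,[1+\mathcal O(\eps)]\int\dd\Omega_n\,\big(\langle\rho^{2n\eps}\rangle-1\big)\,.
\end{equation}
Here each web has been assigned to a hemisphere as a whole. The error for pairs that straddle the boundary has a single pole from the $M$ integral. It multiplies a convergent integral of order $\eps$, because the mismatch vanishes when one parton is soft or the two are collinear. The error is therefore finite and does not affect the anomalous dimension.

For $n=1$ we have $\rho=c$, and Eq.~(\ref{mom}) gives a change of order $\eps$. It produces no pole, even after coupling renormalisation. For $n=2$ we write
\[
\langle\rho^{4\eps}\rangle-1=\big(\langle c^{4\eps}\rangle-1\big)+\big(\langle\rho^{4\eps}\rangle-\langle c^{4\eps}\rangle\big)\,.
\]
The first bracket is $4\pi^2\eps^2/3+\mathcal O(\eps^3)$. The second vanishes for one real parton and in the soft and collinear limits of two, so it can be expanded under the integral. As $\langle\ln c\rangle=0$ in four dimensions, the pole is
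\[
-\frac{C_ja^2}{\eps}\Big(\frac{2\pi^2}{3}\beta_0+2F\Big)\,,\qquad F=\int\dd\Omega_2\,\langle\ln\rho\rangle\Big|_{d=4}\,.
\]
The bare function is independent of $\mu$, and $\dd a^2/\dd\ln\mu=-4\eps a^2+\dots$. Hence $\dd\ln S/\dd\ln\mu$ changes by $-C_j\Delta a^2$, and $\dd\ln J_j/\dd\ln\mu$ by $+C_j\Delta a^2$, with
\begin{equation}\label{DF}
\Delta=\frac{8\pi^2}{3}\beta_0+8F\,.
\end{equation}

To compute $F$, let $z_\pm=k_1^\pm/K^\pm=\sin^2(\theta_\pm/2)$ and let $\varphi$ be the relative azimuth of the two partons. Define
\[
A=z_++z_--2z_+z_-\,,\qquad\Pi=z_+(1-z_+)z_-(1-z_-)\,,
\]
\[
\chi=2k_1\cdot k_2/M^2=A-2\sqrt\Pi\cos\varphi\,.
\]
The correlated double-soft matrix elements~\cite{CG} give $\dd\Omega_2=\mathcal M\,\dd z_+\dd z_-\dd\varphi/2\pi$, with
\begin{equation}\label{ME}
\mathcal M=(C_A-2T_Fn_f)\frac{(z_+-z_-)^2}{\chi^2}-\frac{2(C_A-T_Fn_f)}{\chi}
+C_A\frac{(2-A)(A-\chi)}{2\chi\Pi}\,.
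\end{equation}
The measurement has the form $\rho=2[1-|Z|\cos(2\psi+\text{const})]$ with $Z=z_++(1-z_+)e^{2i\varphi}$. Its average over the overall azimuth $\psi$ is
\[
\langle\ln\rho\rangle=\ln(1+w)\,,\qquad w=\sqrt{1-|Z|^2}=\sin\theta_+|\sin\varphi|\,.
\]

The measure $\dd z_+\dd\varphi/2\pi$ is uniform on the sphere with polar angles $(\theta_+,\varphi)$. We change the polar axis by writing $\cos\theta_+=\bar w\cos\omega$ and $\sin\theta_+\cos\varphi=\bar w\sin\omega$, with $\bar w=\sqrt{1-w^2}$. Then $w\in[0,1]$ and $\omega\in[0,2\pi]$ are uniformly distributed. With $\vartheta=\omega-\theta_-$,
\[
2\chi=1-\bar w\cos\vartheta\,,\qquad
\frac{z_+-z_-}{\chi}=\cos\theta_-+\sin\theta_-\frac{\bar w\sin\vartheta}{1-\bar w\cos\vartheta}\,.
\]
We integrate over $\omega$ and $z_-$ at fixed $w$, using $t^2=(1-w)/(1+w)$ and
\[
\frac{w}{1-\bar w\cos\vartheta}=1+2\sum_{n\ge1}t^n\cos n\vartheta\,,\qquad
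\frac{\bar w\sin\vartheta}{1-\bar w\cos\vartheta}=2\sum_{n\ge1}t^n\sin n\vartheta\,.
\]
The average of $1/\chi$ is $2/w$, and that of $(z_+-z_-)^2/\chi^2$ is $\frac13+\frac23(\frac1w-1)$. The last fraction in Eq.~(\ref{ME}) gives
\begin{align*}
&\int_0^{2\pi}\frac{\dd\omega}{2\pi}\,\frac{2\bar w\sin\omega}{1-\bar w^2\cos^2\omega}
\int_0^\pi\dd\theta_-\,\frac{3+\bar w\cos\omega\cos\theta_-}{1-\bar w\cos\vartheta}\\
&\quad=\frac4w\int_0^\pi\dd\theta_-\Big[3\sum_{n\ \rm odd}t^{2n}\sin n\theta_-+\cos\theta_-\sum_{n\ \rm even}t^{2n}\sin n\theta_-\Big]\\
&\quad=\frac4w\Big[(6+t^2+t^{-2})\operatorname{artanh}t^2-1\Big]
=-\frac4w-\frac{8(2-w^2)\ln w}{w(1-w^2)}\,.
\end{align*}
Collecting the three terms,
\begin{equation}\label{Fint}
F=-\int_0^1\dd w\,\ln(1+w)\Big[\frac{2\beta_0}{w}+\frac{C_A-2T_Fn_f}{3}+8C_A\frac{(2-w^2)\ln w}{w(1-w^2)}\Big].
\end{equation}
The integrals of $\ln(1+w)$ against $1/w$ and $1$ are $\pi^2/12$ and $2\ln2-1$. Those of $\ln w\ln(1+w)$ against $1/w$, $1/(1+w)$ and $1/(1-w)$ are $-\frac34\zeta_3$, $-\frac18\zeta_3$ and $\zeta_3-\frac{\pi^2}{4}\ln2$. With Eq.~(\ref{DF}) we arrive at
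\begin{equation}\label{Delta}
\boxed{\;\Delta=\frac{4\pi^2}{3}\beta_0+\big(60\zeta_3+8\pi^2\ln2\big)C_A-\frac83(2\ln2-1)(C_A-2T_Fn_f)\;}
\end{equation}

\subsection{Resummed cross section}

The beam function and the inclusive jet function have the same anomalous dimension~\cite{beam}. The evolution equations are therefore
\begin{align}
\frac{\dd\ln B_0}{\dd\ln\mu}&=-2C_0\Gamma_cL_0-2\gamma_0\,,\qquad
\frac{\dd\ln J_j}{\dd\ln\mu}=-2C_j\Gamma_cL_j-2\gamma_j+C_j\Delta a^2\,,\nonumber\\
\frac{\dd\ln S}{\dd\ln\mu}&=-4\Gamma_c\sum_{i<j}C_{ij}\ell_{ij}+\gamma_Sa^2\,,\qquad
\gamma_S=C\gamma_T-(C_1+C_2)\Delta\,.\label{RGE}
\end{align}
Here $\Gamma_c=4a+\Gamma_1a^2+\Gamma_2a^3$ is the cusp anomalous dimension divided by the Casimir~\cite{MVV}, and the coupling runs at three loops. The inclusive jet anomalous dimensions $\gamma_i=\gamma_i^{(0)}a+\gamma_i^{(1)}a^2$~\cite{BS} and the thrust coefficient $\gamma_T$~\cite{BRT} are
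\begin{align*}
\gamma_q^{(1)}={}&C_F^2\big(-\tfrac32+2\pi^2-24\zeta_3\big)+C_FC_A\big(-\tfrac{1769}{54}-\tfrac{11\pi^2}{9}+40\zeta_3\big)\\
&+C_FT_Fn_f\big(\tfrac{242}{27}+\tfrac{4\pi^2}{9}\big),\\
\gamma_g^{(1)}={}&C_A^2\big(-\tfrac{1096}{27}+\tfrac{11\pi^2}{9}+16\zeta_3\big)+C_AT_Fn_f\big(\tfrac{368}{27}-\tfrac{4\pi^2}{9}\big)+4C_FT_Fn_f\,,\\
\gamma_T={}&C_A\big(-\tfrac{808}{27}+\tfrac{11\pi^2}{9}+28\zeta_3\big)+T_Fn_f\big(\tfrac{224}{27}-\tfrac{4\pi^2}{9}\big).
\end{align*}
The soft equation follows from the $\mu$ independence of Eq.~(\ref{fact}). To see this, use $L_i+L_j+2\ell_{ij}=\ln(s_{ij}/\mu^2)$ and the known hard anomalous dimension~\cite{BN}, which in our notation is
\[
\frac{\dd\ln(\dd\hat\sigma\,H)}{\dd\ln\mu}=2\Gamma_c\sum_{i<j}C_{ij}\ln\frac{s_{ij}}{\mu^2}+2\sum_i\gamma_i-C\gamma_Ta^2\,.
\]

We evaluate each factor at a scale where it has no large logarithms, namely $\mu_h\sim p_T$, $\mu_i\sim Q_i\sqrt\tau$ and $\mu_s\sim\tau p_T$. Expanded to first order in the couplings, the product
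\[
\mathcal P(\ln\Nb)=H(\mu_h)\,B_0(\mu_0)\,J_1(\mu_1)\,J_2(\mu_2)\,S(\mu_s)
\]
is a quadratic polynomial. Evolution to $\mu_h$ multiplies it by $e^E\Nb^{-\nu}$. Here $E$ is the sum of the right-hand sides of Eq.~(\ref{RGE}) for $B_0$, $J_1$, $J_2$ and $S$ at $\Nb=1$, each integrated in $\ln\mu$ from its own scale to $\mu_h$, and
\[
\nu=2\sum_{i=0}^2C_i\int_{\mu_s}^{\mu_i}\frac{\dd\mu}{\mu}\,\Gamma_c\,.
\]
As in~\cite{BN2}, we replace $\ln\Nb$ by $-\partial_\nu$ and use that $N^{-1-\nu}$ is the Laplace transform of $\tau^\nu/\Gamma(1+\nu)$. The cross section for $x_\gamma>1-\tau$ is then
\begin{equation}\label{result}
\boxed{\;\frac{\dd\Sigma_{\rm NNLL}}{\dd\Phi}=\sum_{\rm channels}\frac{\dd\hat\sigma(\mu_h)}{\dd\Phi}\;e^E\;
\mathcal P(-\partial_\nu)\,\frac{\tau^\nu e^{-\gamma_E\nu}}{\Gamma(1+\nu)}\;}
\end{equation}
In each channel it resums the terms $\alpha_S^n\ln^m\tau$ with $m\ge n-1$ in $\ln\Sigma$.

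It also fixes every logarithmic term of $\Sigma$ at NNLO and leading power. With $c_S=-\sum_{i<j}C_{ij}(\pi^2+8I_{ij})$, Eq.~(\ref{RGE}) gives the coefficients of $a^2$, up to constants, as
\begin{align*}
(\ln J_j)^{(2)}&=-\tfrac23\beta_0C_jL_j^3+\tfrac12\big(C_j\Gamma_1-\beta_0\gamma_j^{(0)}\big)L_j^2
+\big(\gamma_j^{(1)}-\tfrac12C_j\Delta-\beta_0c_j\big)L_j\,,\\
(\ln S)^{(2)}&=-\sum_{i<j}C_{ij}\big(\tfrac{16}{3}\beta_0\ell_{ij}^3+2\Gamma_1\ell_{ij}^2\big)
+(2\beta_0c_S+\gamma_S)\ln\frac{\Nb\mu}{p_T}\,.
\end{align*}
The two-loop beam function is given in~\cite{GST}.

\subsection{Matching to NLO}

Let $\Sigma_{\rm NLO}$ be the sum of the direct and resolved cross sections at NLO~\cite{FR}. When all scales equal $\mu_h$, Eq.~(\ref{result}) reduces to the leading-power part of $\Sigma_{\rm NLO}$. The combination
\begin{equation}\label{match}
\Sigma_{\rm NLO+NNLL}=\Sigma_{\rm NNLL}-\Sigma_{\rm NNLL}\big|_{\mu_i=\mu_s=\mu_h}+\Sigma_{\rm NLO}
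\end{equation}
is thus free of double counting and restores the power corrections at NLO. As for thrust~\cite{AFHMS}, the scales should merge into $\mu_h$ as $\tau$ grows. The first two terms then cancel, and the cross section integrated over $x_\gamma$ keeps its NLO value.

The result can be transferred to the parton-level events of~\cite{HKM,FJK}. Divide the events into cells in $x_\gamma$ and the jet kinematics, and weight each cell with the ratio of Eq.~(\ref{match}) to the generator prediction. For fixed cells with a non-zero leading-order cross section, direct or resolved, both are NLO accurate, so the weight is $1+\mathcal O(\alpha_S^2)$. The sample keeps its NLO accuracy for other observables and reproduces the binned NLO+NNLL distribution of $x_\gamma$.

\subsection{Photon--photon collisions}

At lepton colliders Eq.~(\ref{tau}) holds for $1-x_\gamma^-$ and, with $\eta\to-\eta$, for $1-x_\gamma^+$. When both are small, both photons are direct at leading power, and the Born process is $\gamma\gamma\to q\bar q$. In the double Laplace transform with $N_+\sim N_-$ an emission has the weight $N_-V^-+N_+V^+$. Its collinear limits have the same form as before, with
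\[
\frac{N}{Q_j^2}\;\to\;\frac{N_-y_j+N_+(1-y_j)}{8p_T^2}\,.
\]
After these replacements Eqs.~(\ref{fact}), (\ref{soft}) and~(\ref{RGE}) give the joint distribution at NNLL. There is no beam function, $C_0=0$, and the only dipole has $C_{12}=C_F$. The integral $I_{12}$ is taken from its definition in Eq.~(\ref{soft}).

\section{Validation}

The most sensitive check concerns Eq.~(\ref{Delta}). Transverse thrust has the same collinear measurement, rotated about the jet axis, so its two-loop soft anomalous dimension in $e^+e^-\to q\bar q$ must be $C_F(\gamma_T-\Delta)$. We obtain
\begin{align}
\gamma_T-\Delta={}&C_A\Big(-\frac{880}{27}+\frac{16}{3}\ln2-\frac{11\pi^2}{3}-8\pi^2\ln2-32\zeta_3\Big)\nonumber\\
&+T_Fn_f\Big(\frac{368}{27}-\frac{32}{3}\ln2+\frac{4\pi^2}{3}\Big)\nonumber\\
={}&-158.279\,C_A+19.396\,T_Fn_f\,.
\end{align}
The numerical integration of~\cite{BRT} gives, after rounding, $-158.3$ and $19.4$. The fit to fixed-order QCD in~\cite{BG} gives $-148^{+20}_{-30}$ and $18^{+2}_{-3}$. In addition, the first term of Eq.~(\ref{DF}) reproduces the one-dimensional integrals in Eq.~(17) of~\cite{BRT}.

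Second, the expansion of Eq.~(\ref{result}) to first order gives, relative to the Born cross section of a channel,
\begin{equation}
\frac{\tau}{\sigma_B}\frac{\dd\sigma}{\dd\tau}=a\Big[4\sum_{i<j}C_{ij}\ln\frac{s_{ij}^2}{\tau^2Q_i^2Q_j^2}
+\sum_{i=0}^2\gamma_i^{(0)}+\frac{2\sum_bP_{0b}\otimes f_{b/p}}{f_{0/p}}\Big],
\end{equation}
with $P_{0b}$ the full splitting kernels. This can be derived directly in four dimensions. At fixed $V=\tau$, requiring the gluon to be softer than leg $i$ gives $e^{2|Y|}<c\,s_{ij}/\tau Q_i^2$ in the dipole rest frame, with $c=1$ for the beam. Integrating Eq.~(\ref{eik}) over this range yields the first term, since $\langle\ln c\rangle=0$. The hard-collinear parts of the splitting kernels yield the others.

Third, Eqs.~(\ref{soft}) and~(\ref{Iij}) can be rearranged as
\[
\frac{S-1}{a}=C_{12}\Big(8\ln^2\frac{\Nb\mu p_T}{s}+\pi^2\Big)
-\sum_{j=1,2}C_j\big(8\ell_{0j}^2+\pi^2+8\lambda_R^2\big)-8\sum_{i<j}C_{ij}D_{ij}\,.
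\]
The first term is the soft function for $V=V_0$ everywhere, known from prompt-photon production at threshold~\cite{BS}. The $D_{ij}$ vanish for $R\to0$, so a narrow jet contributes with its own Casimir, as colour coherence requires. The $\mu$ dependence agrees with Eq.~(\ref{RGE}), which was obtained without using the one-loop soft function.

\section{Outlook}

\subsection{Phenomenology at HERA and the EIC}

The leading-power expansion needs $\tau$ to lie below the values that hard radiation inside a jet can produce. These are roughly $y_jR^2/8$, or $0.06$ for $R=1$ and $y_j=1/2$. At larger $\tau$ the accuracy of Eq.~(\ref{match}) is that of its NLO part. The soft scale must also be perturbative, which favours high jet $E_T$. A comparison with data needs a treatment of hadronisation, and we do not claim that the resummation removes the discrepancy near $x_\gamma^\pm\approx0.8$ discussed in~\cite{HMPR}. For the Electron-Ion Collider (EIC), our result is a reason to measure $x_\gamma$ with $E_T$-weighted recombination.

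\subsection{Higher orders}

The constant term of $\Sigma$ at NNLO is not determined here. It requires the two-loop constants of all factors in Eq.~(\ref{fact}), together with the helicity-flip term and the loop-induced process $\gamma g\to gg$. The two-loop soft constant is the first place where the choice of clustering algorithm enters at leading power.

\section{Summary}

With $E_T$-weighted recombination, $1-x_\gamma$ is a sum of non-negative contributions from all particles. This leads to a factorisation of the direct peak that involves neither photon PDFs nor non-global logarithms. We computed the one-loop soft function and, in closed form, the two-loop anomalous dimension. Together they raise the formal accuracy of the $x_\gamma$ distribution from NLO with a parton shower to NLO+NNLL, and they fix its leading-power logarithms at NNLO.

\end{document}
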